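# Non-abelian endomotives and the zeros of Artin $L$-functions

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Frobenius elements and noncommutative spaces. 3. Thermodynamics of the Galois endomotive. 4. Scaling and the zeros of Artin $L$-functions. 5. $L$-functions of algebraic varieties. 6. The question of the first tensor power.

## 1. Introduction

The zeros of abelian $L$-functions have several spectral interpretations. Connes [Co] obtained the critical zeros of Hecke $L$-functions from the adele class space. Meyer [Me], working with nuclear spaces, obtained all the zeros with their multiplicities. Connes, Consani and Marcolli [CCM] derived a spectral realization from thermodynamics: one cools an endomotive, distills a cyclic module from it, and lets $\mathbb R_+^*$ act on $HC_0$. Their Theorem 4.16 treats the Bost–Connes (BC) endomotive [BC]. It says that the summand cut out by a Dirichlet character $\chi$ has the zeros of $L(\chi,s)$ as its spectrum. They also raise the problem of reaching the $L$-functions of algebraic varieties.

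The first case beyond their theorem is that of non-abelian Artin motives. The BC systems of number fields [HP], [LLN] and their algebraic models [Ya] carry only the group $\mathrm{Gal}(K^{ab}/K)$. The spectral realizations of Soulé [So], Deitmar [Dei] and Jiang–Luo [JL] require the $L$-function to be automorphic. Brauer induction gives only a formal difference of spectra. Manin and Marcolli [MM] proposed systems with an action of the absolute Galois group, built on dessins d'enfant rather than on primes. The difficulty in working with primes is that the semigroup of an endomotive is commutative, while Frobenius elements do not commute.

We overcome this in two steps. First, an *ordered* product of Frobenius elements defines a cocycle for the commutative semigroup of ideals. Second, the resulting ordered Euler product of matrices has the Artin $L$-function as its determinant, up to finitely many factors, and this determinant is cut out by an idempotent on a tensor power.

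In Section 2 we construct, for every number field $K$, an algebraic endomotive $X$ with a free action of $G_K=\mathrm{Gal}(\bar K/K)$. In Section 3 we show that it has the thermodynamics of a BC system, with $G_K$ in place of its abelianization (Theorem 3.2). The partition function is $\zeta_K$. For $0<\beta\le1$ there is a unique KMS$_\beta$ state, of type III$_1$. For $\beta>1$ the extremal states form a $G_K$-torsor.

Section 4 contains the main result, Theorem 4.4. To each irreducible representation $\rho$ of $G_K$, of any dimension $d$, we attach an idempotent $p_\rho$ on $X^d$. For $\rho\ne1$ we prove, with no hypothesis, that
$$
p_\rho\,HC_0\big(D(X^d)\big)\;\cong\;\mathcal S/\{F\in\mathcal S:\ F\text{ vanishes on the divisor of nontrivial zeros of }L(\rho,s)\}.
$$
Here $\mathcal S$ is a Schwartz space of holomorphic functions, on which $\lambda\in\mathbb R_+^*$ acts by $\lambda^s$. A single endomotive thus accounts for all Artin $L$-functions over $K$, with multiplicities. For $K=\mathbb Q$ and $d=1$ we recover the idempotent and the nontrivial zeros of [CCM]. We also prove a trace formula, and we show that the decay estimate used in [CCM] holds for $\rho$ exactly when Artin's conjecture does.

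In Section 5 we show that Hasse–Weil $L$-functions are also distilled from algebraic endomotives. Section 6 states what remains open. In particular, we do not prove Artin's conjecture, and $X$ depends on choices, although the module above does not.

Several ingredients come from elsewhere. Ordered-product cocycles on tail equivalence relations are familiar in ergodic theory (see [PS]). The function defining $p_\rho$ is Frobenius's $d$-character [Fr]. Dividing by the intersection of two function spaces is Meyer's device [Me]. The reduction of KMS states to measures follows [LLN], [Ne1], and the computation of the type follows [BZ], [Ne2].

## 2. Frobenius elements and noncommutative spaces

Throughout, $K\subset\bar K\subset\mathbb C$ is a number field and $\mathbb N=\{0,1,2,\dots\}$.

### 2.1. Ordered products

**Definition 2.1.** A *Frobenius datum* is a compact metrizable group $G$ together with integers $q_i\ge2$ and elements $\phi_i\in G$, $i\ge1$, such that $\sum q_i^{-\beta}<\infty$ for all $\beta$ larger than some $\beta_0>0$. For a finite-dimensional unitary representation $(\rho,V)$ of $G$ we put
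$$
\mathcal L(\rho,s)=\prod_i\det\big(1-\rho(\phi_i)q_i^{-s}\big)^{-1},\qquad \Re s>\beta_0 .
$$

**Example 2.2.** The *Galois datum* has $G=G_K$ and $\beta_0=1$. Enumerate the primes $\mathfrak p_1,\mathfrak p_2,\dots$ of $K$ and let $q_i=N\mathfrak p_i$. Let $\phi_i$ be any element of a decomposition group at $\mathfrak p_i$ that induces $x\mapsto x^{q_i}$ on the residue field. If $I_i$ is the inertia subgroup and $L(\rho,s)$ is the Artin $L$-function, then
$$
\mathcal L(\rho,s)=L(\rho,s)/E(s),\qquad E(s)=\prod_i\det\big(1-\rho(\phi_i)q_i^{-s}\,\big|\,V/V^{I_i}\big).\tag{2.1}
$$
The product $E$ is finite, and its zeros lie on $\Re s=0$.

Fix a Frobenius datum. Let $S$ be the free abelian semigroup with unit on symbols $\mathfrak p_i$, with multiplicative norm $N\mathfrak p_i=q_i$. Write $S_{\le n}$ and $S_{>n}$ for the subsemigroups generated by the $\mathfrak p_i$ with $i\le n$ and $i>n$. For $\mathfrak a=\prod\mathfrak p_i^{k_i}$ set
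$$
\Phi(\mathfrak a)=\cdots\phi_3^{k_3}\,\phi_2^{k_2}\,\phi_1^{k_1}.
$$

Let $Y_i$ be the closure of $\{(k,\phi_i^k):k\in\mathbb N\}$ in $(\mathbb N\cup\{\infty\})\times G$. Its points are written $(k_i,c_i)$. The map $(k,c)\mapsto(k+1,\phi_ic)$ is a homeomorphism of $Y_i$ onto the clopen set $\{k_i\geq1\}$. These maps define an action of $S$ on $Y=\prod Y_i$. Put $\Phi_n(y)=c_n\cdots c_1$ and
$$
X=G\times Y,\qquad \mathfrak a\cdot(g,y)=\big(g\,\Phi_n(y)^{-1}\Phi_n(\mathfrak ay),\ \mathfrak ay\big)\quad(\mathfrak a\in S_{\le n}).\tag{2.2}
$$

The right side does not depend on $n$, because the factors $c_i$ with $i>n$ cancel. If we replace the coordinate $g$ by
$$
g_{(n)}=g\,\Phi_n(y)^{-1},
$$
then $S_{\le n}$ acts on $y$ alone. Hence (2.2) is an action of the *commutative* semigroup $S$, by homeomorphisms onto clopen subsets. It commutes with the left translations by $G$.

Let $0\in Y$ be the point with all $k_i=0$. Put $\omega_g=(g,0)$ and $\Omega=\{\omega_g\}\cong G$. Then
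$$
\mathfrak a\,\omega_g=(g\,\Phi(\mathfrak a),\ \mathfrak a\cdot0).\tag{2.3}
$$

Let $C^\infty(X)$ be the algebra generated by the matrix coefficients of $g$ and of the $c_i$, and by the indicator functions of the sets $\{k_i=m\}$, $m\in\mathbb N$. It is stable under $G$ and $S$. If $G$ is profinite, it is the algebra of locally constant functions. We put
$$
\mathcal A=C^\infty(X)\rtimes_{alg}S\ \subset\ \bar{\mathcal A}=C(X)\rtimes S,\qquad \sigma_t(uU_{\mathfrak a})=N\mathfrak a^{it}\,uU_{\mathfrak a},
$$
where the $U_{\mathfrak a}$ are the isometries that implement $S$.

For $\beta>0$, let $\nu_\beta$ be the measure on $Y$ under which the $k_i$ are independent, with $\nu_\beta(k_i=k)=(1-q_i^{-\beta})q_i^{-\beta k}$. The measure $\mu_\beta=\text{Haar}\times\nu_\beta$ satisfies the scaling condition
$$
\mu(\mathfrak aB)=N\mathfrak a^{-\beta}\mu(B)\qquad(B\subset X\text{ Borel},\ \mathfrak a\in S).\tag{2.4}
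$$
So the state defined by $\mu_1$ is KMS$_1$, and $\sigma_t$ is its modular group.

The tensor power $(X^d,S^d)$ is again a system of this kind. Its datum is the group $G^d$ with the pairs $(q_i,\ \phi_i\text{ in the $j$-th slot})$, ordered lexicographically in $(i,j)$.

### 2.2. The algebraic endomotive

Recall from [CCM, §3.3] that an algebraic endomotive is a projective limit of finite étale $K$-schemes, on which an abelian semigroup acts by isomorphisms onto clopen subschemes. It is *uniform* if the normalized counting measures are compatible with the projective system.

**Proposition 2.3.** *For any Frobenius datum with $G=G_K$, the triple $(X,S,\mu_1)$ is the analytic endomotive of a uniform algebraic endomotive over $K$.*

**Proof.** Let $A_K$ be the $K$-algebra of locally constant $G$-equivariant maps $X\to\bar K$. Since $X$ is a projective limit of finite $G$-sets, $A_K$ is a union of finite étale algebras. Moreover $X=\mathrm{Hom}(A_K,\bar K)$ and $A_K\otimes_K\mathbb C=C^\infty(X)$. The action of $S$ commutes with $G$, so it is defined over $K$.

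For uniformity, let a finite $G$-equivariant quotient of $X$ be given. It factors through $G/G'\times\{Y^1,\dots,Y^r\}$, for an open normal subgroup $G'$ and a partition of $Y$ into nonempty clopen sets $Y^j$. A locally constant function on $Y_i$ is an eventually periodic function of $k_i$. Hence the numbers $m_j=\nu_1(Y^j)$ are positive and rational.

Choose $M$ such that every $Mm_j$ is an integer multiple of $[G:G']$. A number field has extensions of every degree, so there are open subgroups $G_j\subset G'$ with $[G:G_j]=Mm_j$. Consider the quotient
$$
X\to\bigsqcup_j G/G_j,\qquad (g,y)\mapsto gG_j\quad\text{for }y\in Y^j .
$$
It dominates the given quotient, and $\mu_1$ gives each of its points the mass $1/M$. A cofinal sequence of such quotients is the required uniform system. ∎

**Example 2.4.** Take the Galois datum of $\mathbb Q$, and let $\kappa:G_{\mathbb Q}\to\hat{\mathbb Z}^*$ be the cyclotomic character. One can choose the Frobenius lift at each $p$ so that its image under $\kappa$ has component $1$ at $p$. Its other components equal $p$. Then $(g,y)\mapsto\kappa(g)\cdot(p^{k_p})_p$ is a continuous surjection $X\to\hat{\mathbb Z}$, equivariant for $G_{\mathbb Q}$ and for multiplication by positive integers. Thus the BC system is a quotient of $X$.

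## 3. Thermodynamics of the Galois endomotive

### 3.1. Low temperature

For $g\in G$ we represent $\bar{\mathcal A}$ on $\ell^2(S)$ by
$$
\pi_g(u)\,e_{\mathfrak b}=u(\mathfrak b\,\omega_g)\,e_{\mathfrak b},\qquad \pi_g(U_{\mathfrak a})\,e_{\mathfrak b}=e_{\mathfrak{ab}} .
$$
The points $\mathfrak b\,\omega_g$ are distinct, so $\pi_g$ is irreducible. The time evolution is implemented by $He_{\mathfrak b}=\log N\mathfrak b\;e_{\mathfrak b}$.

**Lemma 3.1.** *Consider any Frobenius datum. For $\beta>0$, restriction to $C(X)$ identifies the KMS$_\beta$ states with the probability measures satisfying (2.4). For $\beta>\beta_0$ the extremal KMS$_\beta$ states are the distinct type I$_\infty$ states*
$$
\psi_{\beta,g}(x)=\mathrm{Tr}\big(\pi_g(x)e^{-\beta H}\big)\big/\mathrm{Tr}\big(e^{-\beta H}\big),\qquad g\in G .
$$

**Proof.** The algebra $\bar{\mathcal A}$ is the $C^*$-algebra of the étale groupoid of the action. By [Ne1, Theorem 1.3 and Corollary 1.2], a KMS$_\beta$ state restricts to a measure satisfying (2.4), and such a measure has exactly one KMS$_\beta$ extension when almost every point has trivial isotropy.

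Under (2.4) the set $\{k_i\ge m\}$ has mass $q_i^{-m\beta}$. So almost every point has all $k_i$ finite, and such a point has trivial isotropy.

If $\beta>\beta_0$, the Borel–Cantelli lemma shows that the measure is carried by $\bigsqcup_{\mathfrak a}\mathfrak a\Omega$. It is then determined by its restriction to $\Omega$, which is an arbitrary measure of mass $\mathrm{Tr}(e^{-\beta H})^{-1}$. The point masses give the states $\psi_{\beta,g}$. ∎

### 3.2. The phase transition

**Theorem 3.2.** *For the Galois datum of $K$ the following hold.*

1. *For $\beta>1$ the partition function is $\zeta_K(\beta)$, and $G_K$ acts freely and transitively on the extremal KMS$_\beta$ states.*
2. *For $0<\beta\le1$ there is a unique KMS$_\beta$ state, and it is of type III$_1$.*
3. *The ground states $\psi_{\infty,g}=\lim_{\beta\to\infty}\psi_{\beta,g}$ map $A_K\rtimes S$ onto $\bar K$. They satisfy $\gamma(\psi_{\infty,g}(x))=\psi_{\infty,\gamma g}(x)$ for $\gamma\in G_K$ and $x\in A_K\rtimes S$.*

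Uniqueness rests on the decay of a product of noncommuting contractions. Put $t_i=q_i^{-\beta}$ and
$$
W_i=(1-t_i)\sum_{k\ge0}t_i^k\rho(\phi_i)^k=(1-t_i)\big(1-t_i\rho(\phi_i)\big)^{-1}.
$$

**Lemma 3.3.** *Let $0<\beta\le1$ and let $\rho\neq1$ be an irreducible representation of $G_K$. For every $m$, the product $W_n\cdots W_{m+1}$ tends to $0$ as $n\to\infty$.*

**Proof.** For $|z|=1$ one has $|1-tz|^2=(1-t)^2+t|1-z|^2$. Diagonalizing $\rho(\phi_i)$, we get
$$
\|v\|^2-\|W_iv\|^2\ge\tfrac14t_i\|v-\rho(\phi_i)v\|^2,\qquad \|W_iv-v\|\le2t_i\|v\|.
$$
Let $v_m$ be a unit vector and put $v_i=W_iv_{i-1}$ for $i>m$. By the first inequality, the numbers
$$
a_i=t_i\|v_{i-1}-\rho(\phi_i)v_{i-1}\|^2
$$
have a finite sum.

Suppose that $(v_i)$ has a limit point $w\ne0$. The stabilizer $\Gamma$ of $w$ in the finite group $\rho(G_K)$ is a proper subgroup. Choose $\eta>0$ with $\|w-hw\|\ge3\eta$ for all $h\notin\Gamma$. Then choose $n$ with $\|v_n-w\|<\eta/2$ and $\sum_{i>n}a_i<\eta^3/4$.

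Consider a step $i>n$ with $\|v_{i-1}-w\|\le\eta$.

- If $\rho(\phi_i)\in\Gamma$, then $W_i$ is a contraction that fixes $w$, so $\|v_i-w\|\le\|v_{i-1}-w\|$.
- If $\rho(\phi_i)\notin\Gamma$, then $\|v_{i-1}-\rho(\phi_i)v_{i-1}\|\ge\eta$. So $t_i\le a_i/\eta^2$ and $\|v_i-v_{i-1}\|\le2a_i/\eta^2$.

The steps of the second kind have total length less than $\eta/2$. By induction, $\|v_i-w\|\le\eta$ for all $i\ge n$. Therefore
$$
\sum_{\rho(\phi_i)\notin\Gamma}q_i^{-\beta}<\infty .
$$
A finite group is not the union of the conjugates of a proper subgroup, so some conjugacy class of $\rho(G_K)$ misses $\Gamma$. By Chebotarev's theorem, $\sum q_i^{-1}$ diverges over the primes with this Frobenius class. This is a contradiction. ∎

**Proof of Theorem 3.2.** Part (1) is Lemma 3.1. For (3), the state $\psi_{\infty,g}$ evaluates the coefficient of $U_1$ at $\omega_g$. That coefficient is an equivariant map $X\to\bar K$, which gives the formula. The maps $(h,y)\mapsto h(\alpha)$, for $\alpha\in\bar K$, give surjectivity.

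For (2), let $\mu$ satisfy (2.4). In the coordinate $g_{(n)}$ the semigroup $S_{\le n}$ only moves $k_1,\dots,k_n$. So (2.4) says that these variables have the same joint law as under $\nu_\beta$, and that they are independent of $g_{(n)}$.

Let $r$ be a bounded function of $k_1,\dots,k_m$, and let $\rho\ne1$ be irreducible. Almost everywhere $g=g_{(n)}\phi_n^{k_n}\cdots\phi_1^{k_1}$. Hence, for $n>m$,
$$
\int\rho(g)\,r\,d\mu=\Big(\int\rho(g_{(n)})\,d\mu\Big)\,W_n\cdots W_{m+1}\int\rho(\Phi_m)\,r\,d\mu .
$$
By Lemma 3.3 the left side is zero. The Peter–Weyl theorem now gives $\mu=\mu_\beta$. The KMS$_\beta$ state is therefore unique, and hence a factor state.

To find its type we compute the ratio set. Fix $\lambda>1$ and $0<\eta<\lambda-1$. Let $C$ be a cylinder set that prescribes $k_1,\dots,k_n$ and the coset of $g$ modulo an open normal subgroup $G'$.

Consider the primes of index $>n$ that split completely in the fixed field of $G'$. By Chebotarev's theorem, the number of them with norm in $(x,(1+\eta)x]$ is asymptotic to a positive multiple of $x/\log x$. For $x=\lambda^{2l}$ with $l$ large, match these injectively with such primes of norm in $(\lambda x,(1+\eta)\lambda x]$. This gives a sequence of disjoint pairs $(i,i')$ with $q_{i'}/q_i$ within a factor $1+\eta$ of $\lambda$, and with $\sum q_i^{-\beta}=\infty$.

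For almost every point there is a first pair with $(k_i,k_{i'})\in\{(1,0),(0,1)\}$. Exchange the two values by means of $(\mathfrak p_{i'}/\mathfrak p_i)^{\pm1}$. This defines an involution $\iota$ in the full group. It preserves $C$, because $\phi_i,\phi_{i'}\in G'$. Its Radon–Nikodym derivative is within a factor $(1+\eta)^\beta$ of $\lambda^{\pm\beta}$.

A set $B$ of positive measure has density arbitrarily close to $1$ in some such $C$, and then $\mu_\beta(B\cap\iota B)>0$. Both signs occur on $B\cap\iota B$, since $\iota$ is an involution. So $\lambda^\beta$ belongs to the ratio set for every $\lambda>1$, and the type is III$_1$. ∎

## 4. Scaling and the zeros of Artin $L$-functions

### 4.1. Cooling and distillation

We begin with an arbitrary Frobenius datum. Fix a strip $J=\{a<\Re s<b\}$, with $a\in\{-1,0\}$ and $b>\beta_0$. Let $\mathcal S(J)$ be the nuclear Fréchet space of holomorphic functions on $J$ that decay rapidly on every closed substrip. The Mellin transform $\hat f(s)=\int f(\lambda)\lambda^s\,d^*\lambda$ identifies it with the space of functions $f$ such that $\lambda^\alpha f$ is a Schwartz function of $\log\lambda$ for $a<\alpha<b$.

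The dual algebra $\hat{\mathcal A}$ is spanned by the elements $x\otimes f$, with $x\in\mathcal A$ and $\hat f\in\mathcal S(J)$. By Lemma 3.1 the cooled space is $\Omega\times\mathbb R_+^*$. The cooling morphism sends $x\otimes f$ to the trace class operators $\pi_g(x)f(\lambda e^H)$. Let $\delta$ be its composite with the trace. Then $\delta$ kills the off-diagonal monomials, and for $u\in C^\infty(X)$
$$
\delta(u\otimes f)(g,\lambda)=\sum_{\mathfrak a\in S}u(\mathfrak a\,\omega_g)\,f(N\mathfrak a\,\lambda).
$$
For $\beta_0<\Re s<b$, the Mellin transform of this function is $Tu(g,s)\,\hat f(s)$, where
$$
Tu(g,s)=\sum_{\mathfrak a\in S}u(\mathfrak a\,\omega_g)\,N\mathfrak a^{-s}.\tag{4.1}
$$

As in [CCM, §4.3], $\delta$ is the degree zero part of a cyclic morphism. Let $\mathcal S^\natural$ be the cyclic module of functions on powers of $\Omega\times\mathbb R_+^*$ whose restriction to the diagonal lies in $C(\Omega,\mathcal S(J))$. The *distilled module* $D(X)$ is the cokernel of $\delta:\delta^{-1}(\mathcal S^\natural)\to\mathcal S^\natural$.

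For the BC system, the passage to $\delta^{-1}(\mathcal S^\natural)$ is the passage to the kernel of the dual trace made in [CCM, Lemma 4.9 and Proposition 4.12]. Since the target is commutative,
$$
H^1(X):=HC_0(D(X))=C(\Omega,\mathcal S(J))\Big/\ \overline{\delta(\hat{\mathcal A})\cap C(\Omega,\mathcal S(J))}.\tag{4.2}
$$
Only this formula is used below.

The scaling action $\vartheta(\lambda)f=f(\lambda^{-1}\,\cdot)$ is the inverse of the dual action of [CCM]. On Mellin transforms it is multiplication by $\lambda^s$, and its generator $\Theta$ is multiplication by $s$. The *multiplicity* of $z\in J$ in a module $\mathcal M$ is
$$
m(z,\mathcal M)=\sup_k\ \dim\mathcal M/(\Theta-z)^k\mathcal M .
$$
The *spectrum* is the set where $m>0$. This is the condition $\mathcal M\otimes_{\rm Hol}\mathbb C_z\ne0$ of [CCM, Theorem 4.16].

### 4.2. The determinant idempotent

Let $(\rho,V)$ be irreducible, of dimension $d$ and character $\chi$. Let $\epsilon\in V^{\otimes d}$ be a unit vector spanning $\bigwedge^dV$. For $g=(g_1,\dots,g_d)\in G^d$, write $\rho^{\otimes d}(g)=\rho(g_1)\otimes\dots\otimes\rho(g_d)$ and
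$$
\Delta(g)=\langle\rho^{\otimes d}(g)\epsilon,\epsilon\rangle=\frac1{d!}\sum_{\tau\in\mathfrak S_d}\mathrm{sgn}(\tau)\prod_{\text{cycles }(j_1\dots j_r)\text{ of }\tau}\chi(g_{j_1}\cdots g_{j_r}).
$$

The group $G^d\rtimes\mathfrak S_d$ acts on $X^d$ by left translations and permutations. It acts on functions by $(hu)(x)=u(h^{-1}x)$. These are symmetries of the system, and they commute with $\delta$ and $T$. We define
$$
p_\rho=\Big(\frac1{d!}\sum_{\tau\in\mathfrak S_d}\tau\Big)\circ\Big(d^{\,d}\int_{G^d}\Delta(h)\,h\,dh\Big).
$$
For $d=1$ this is the idempotent $p_\chi$ of [CCM, Proposition 4.15].

**Lemma 4.1.** *The operator $p_\rho$ is an idempotent, and it commutes with the diagonal action of $G$. Its range in $C(G^d)$ is $\mathbb C\Delta$, on which $G$ acts by $(\det\rho)^{-1}$.*

**Proof.** The representation $\rho^{\otimes d}$ of $G^d$ is irreducible, of dimension $d^d$. By Schur orthogonality, the second factor of $p_\rho$ is an idempotent that kills the coefficients of all other irreducible representations. It sends $\langle\rho^{\otimes d}(g)w,v\rangle$ to $\langle\epsilon,v\rangle\langle\rho^{\otimes d}(g)w,\epsilon\rangle$. It commutes with $\mathfrak S_d$ and with the diagonal $G$, because $\Delta$ is invariant under permutations and under simultaneous conjugation.

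Now $\tau\epsilon=\mathrm{sgn}(\tau)\epsilon$, and the antisymmetrizer is the projection onto $\mathbb C\epsilon$. So symmetrizing $\langle\rho^{\otimes d}(g)w,\epsilon\rangle$ in the $g_j$ gives $\langle w,\epsilon\rangle\Delta(g)$. The last claim follows from $\rho(\gamma)^{\otimes d}\epsilon=\det\rho(\gamma)\,\epsilon$. ∎

Write $\mathcal L=\mathcal L(\rho,\cdot)$, and let $\mathcal L_n$ be the product of its factors of index $i>n$. Let $\mathcal R_n$ be the span of the products of $nd$ factors, $d$ for each $i\le n$, each of the form $q_i^{-ms}$ with $m\in\mathbb N$ or $(1-zq_i^{-s})^{-1}$ with $|z|=1$.

**Proposition 4.2.** *For every $u\in C^\infty(X^d)$ there are $n\geq 0$ and $R\in\mathcal R_n$ such that*
$$
T(p_\rho u)(g,s)=\Delta(g)\,\mathcal L_n(s)\,R(s).
$$
*For each $n\ge0$ the function $R=\prod_{i\le n}(1-q_i^{-s})^{-d}$ occurs. In particular $\Delta\,\mathcal L$ occurs.*

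**Proof.** For $n$ large, $u$ is a finite sum of functions $v(g_{(n)})\,r(y)$. Here $v$ is a matrix coefficient of $G^d$, and $r$ is a product of functions of the $nd$ coordinates of index $i\le n$. On $\mathbb N\subset Y_i$, each of these functions is a linear combination of point masses and of sequences $z^k$ with $|z|=1$.

Write $\mathfrak a\in S^d$ as $\mathfrak a'\mathfrak a''$, with $\mathfrak a'\in S_{\le n}^d$ and $\mathfrak a''\in S^d_{>n}$. By (2.3), the coordinate $g_{(n)}$ of $\mathfrak a\,\omega_g$ is $g\,\Phi(\mathfrak a'')$. So $T(vr)=R\cdot T_nv$, where
$$
R(s)=\sum_{\mathfrak a'}r(\mathfrak a'\cdot0)\,N\mathfrak a'^{-s}\in\mathcal R_n,\qquad T_nv(g,s)=\sum_{\mathfrak a''}v\big(g\,\Phi(\mathfrak a'')\big)N\mathfrak a''^{-s}.
$$
The operator $T_n$ commutes with left translations and with permutations. By Lemma 4.1, $p_\rho T_nv=T_np_\rho v$ is a constant multiple of $T_n\Delta$.

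Consider the absolutely convergent ordered product
$$
M_n(s)=\sum_{\mathfrak b\in S_{>n}}\rho(\Phi(\mathfrak b))N\mathfrak b^{-s}=\cdots\big(1-\rho(\phi_{n+2})q_{n+2}^{-s}\big)^{-1}\big(1-\rho(\phi_{n+1})q_{n+1}^{-s}\big)^{-1}.\tag{4.3}
$$
Then
$$
T_n\Delta(g,s)=\langle\rho^{\otimes d}(g)\,M_n(s)^{\otimes d}\epsilon,\ \epsilon\rangle=\det M_n(s)\,\Delta(g)=\mathcal L_n(s)\,\Delta(g).
$$
For the second assertion, take $u=\Delta(g_{(n)})$. ∎

Let $I_\rho$ be the set of $F\in\mathcal S(J)$ that agree, for $\beta_0<\Re s<b$, with a finite sum $\sum\mathcal L_nR\,F'$. Here $F'\in\mathcal S(J)$, and the products $\mathcal L_nR$ are among those that occur in Proposition 4.2. Since $p_\rho$ is continuous and commutes with $\delta$, formula (4.2) gives
$$
H^1_\rho:=p_\rho H^1(X^d)\cong\mathcal S(J)/\overline{I_\rho}.\tag{4.4}
$$

**Theorem 4.3.** *Take any Frobenius datum, and let $a=0$. Exactly one of the following holds.*

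1. *$I_\rho=0$, and the spectrum of $H^1_\rho$ is the whole strip.*
2. *$\mathcal L$ extends meromorphically to $J$, and $m(z,H^1_\rho)=\max(\mathrm{ord}_z\mathcal L,0)$ for every $z\in J$.*

*The second case holds whenever $\mathcal L$ is a quotient of two holomorphic functions of finite order on $J$.*

**Proof.** Each function $\mathcal L_nR/\mathcal L$ is holomorphic on $\Re s>0$ and bounded on closed substrips. So $I_\rho=\mathcal S(J)\cap\mathcal L\,\mathcal S(J)$.

Suppose that $F=\mathcal LF'\neq0$ with $F,F'\in\mathcal S(J)$. Then $\mathcal L=F/F'$ is meromorphic, and $\mathrm{ord}_zF\ge\max(\mathrm{ord}_z\mathcal L,0)$. Dividing $F$ and $F'$ by their common power of $s-z$, we obtain equality for some element of $I_\rho$.

The subspace $(s-z)^k\mathcal S(J)$ is closed, with quotient $\mathbb C[s]/(s-z)^k$, and $I_\rho$ is a module over $\mathbb C[s]$. This gives the multiplicity.

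Finally, given a quotient of functions of finite order, multiply numerator and denominator by $\exp(s^{4l+2})$ with $l$ large. Both then lie in $\mathcal S(J)$, so $I_\rho\ne0$. ∎

### 4.3. The spectral realization

For the rest of Section 4 we take the Galois datum. We use two classical facts about an irreducible $\rho$, due to Hecke, Artin and Brauer (see [IK, Chapter 5]).

**(a)** One has $L(\rho,s)=L_+(s)/L_-(s)$, where each of $L_\pm$ is an entire function given by a power of $s-1$ times a product of primitive Hecke $L$-functions of finite-order characters. Thus $L_\pm$ have polynomial growth in vertical strips. The functions $1/L_\pm$ are finite and of polynomial growth on the line $\Re s=-\frac12$ and on each line $\Re s=c>1$.

**(b)** In $\Re s>-1$, all zeros and poles of $L(\rho,s)$ lie in $0<\Re s<1$, apart from a possible zero at $0$ and the pole at $1$ when $\rho=1$.

Let $Z_\rho$ and $P_\rho$ be the divisors of zeros and of poles of $L(\rho,s)$ in $0<\Re s<1$. For an effective divisor $Z$, let $I(Z)\subset\mathcal S(J)$ be the closed ideal of functions that vanish on $Z$, with multiplicities.

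**Theorem 4.4.** *Let $\rho\ne1$ be an irreducible representation of $G_K$ of dimension $d$, and let $a=-1$. Then $I_\rho=I(Z_\rho)$. Hence*
$$
p_\rho\,HC_0\big(D(X^d)\big)\cong\mathcal S(J)/I(Z_\rho),
$$
*where $(\gamma,\lambda)\in G_K\times\mathbb R_+^*$ acts by $\det\rho(\gamma)^{-1}\lambda^s$. The spectrum is the set of nontrivial zeros of $L(\rho,s)$, and a zero of order $m$ contributes one Jordan block of size $m$.*

*For $\rho=1$ the same holds with the divisor of all zeros of $\zeta_K$ in $J$.*

The proof needs a division lemma.

**Lemma 4.5.** *Let $A$ be an entire function of polynomial growth in vertical strips, such that $1/A$ has polynomial growth on a line $\Re s=c$. If $F\in\mathcal S(J)$ and $F/A$ is holomorphic on $J$, then $F/A\in\mathcal S(J)$.*

**Proof.** We use the minimum modulus theorem [Le, Ch. I, Theorem 11]. Let $f$ be holomorphic on $|w|\le2er$, with $f(0)=1$ and $|f|\le M$, and let $0<\theta<1$. Then $|f|\ge M^{-C(\theta)}$ on $|w|\le r$, outside a family of discs whose radii sum to at most $4\theta r$.

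Fix a closed substrip at distance at least $2\eta$ from $\partial J$. Let $s_0$ be a point of it with $|t|$ large, where $t=\Im s_0$. Apply the theorem to
$$
f(w)=A(c+it+w)/A(c+it),
$$
with $r$ fixed and so large that $|s_0-c-it|+\eta\le r$, and with $4\theta r=\eta/4$. Here $M\le|t|^{C}$.

Some circle of radius at most $\eta$ about $s_0$ misses the exceptional discs. On that circle $|A|\ge|t|^{-C'}$, with $C'$ independent of $s_0$. The maximum principle now gives the rapid decay of $F/A$ at $s_0$. ∎

**Proof of Theorem 4.4.** By (2.1), each $\mathcal L_nR$ is $L(\rho,s)$ times a function holomorphic on $\Re s>0$. Hence $I_\rho\subset I(Z_\rho)$.

Conversely, let $F\in I(Z_\rho)$, and suppose first that $\mathrm{ord}_0F\ge\mathrm{ord}_0\mathcal L$. By (b) and (2.1), the function $F/\mathcal L=FL_-E/L_+$ is holomorphic on $J$. By Lemma 4.5 it lies in $\mathcal S(J)$. So $F\in I_\rho$.

To remove the condition at $0$, it suffices to find $F_0\in I_\rho$ with $F_0(0)\ne0$. Indeed, $F-QF_0$ then satisfies that condition for a suitable polynomial $Q$. By Proposition 4.2, the function
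$$
\mathcal L_n\prod_{i\le n}(1-q_i^{-s})^{-d}=\mathcal L\prod_{i\le n}\frac{\det(1-\rho(\phi_i)q_i^{-s})}{(1-q_i^{-s})^d}
$$
occurs for every $n$. It equals $A_n/B_n$, where
$$
A_n=L_+\prod_{i\le n}\det\big(1-\rho(\phi_i)q_i^{-s}\big),\qquad B_n=L_-E\prod_{i\le n}(1-q_i^{-s})^d .
$$
The $i$-th quotient in the product has order $\dim\ker(1-\rho(\phi_i))-d$ at $s=0$. This is never positive, and by Chebotarev's theorem it is negative for infinitely many $i$. So for $n$ large, $k:=\mathrm{ord}_0A_n\le\mathrm{ord}_0B_n$. Then
$$
F_0=e^{s^2}s^{-k}A_n=(A_n/B_n)\cdot e^{s^2}s^{-k}B_n
$$
lies in $I_\rho$ and does not vanish at $0$. This proves $I_\rho=I(Z_\rho)$. The other assertions for $\rho\ne1$ follow from (4.4) and Lemma 4.1.

For $\rho=1$, the function $\mathcal L_n$ has order $n+\mathrm{ord}_0\zeta_K$ at $0$, and $R\in\mathcal R_n$ has a pole of order at most $n$ there. So the elements of $I_\rho$ also vanish at the zero of $\zeta_K$ at $0$, with its multiplicity. The reverse inclusion is again Lemma 4.5. ∎

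Twisting by Artin motives now separates the $L$-functions by their Galois type.

**Corollary 4.6.** *Let $K'/K$ be a finite Galois extension. Form the direct sum, over the irreducible representations $\rho$ of $\mathrm{Gal}(K'/K)$, of the objects $(X^{\dim\rho},p_\rho)$ tensored with the Artin motive of $\rho\otimes\det\rho$. Its $H^1$ is a representation of $\mathrm{Gal}(K'/K)\times\mathbb R_+^*$. For $0<\Re z<1$, the generalized eigenspace of $z$ contains $\rho$ exactly $\max(\mathrm{ord}_zL(\rho,s),0)$ times.*

**Proof.** Taking the product with a finite $G_K$-set, on which $S$ acts trivially, tensors (4.2) with the permutation representation. The same therefore holds for summands of that representation. Apply Theorem 4.4. ∎

In [CCM] no restriction of the domain of $\delta$ is needed when $\chi\ne1$. The non-abelian form of this statement has an exact arithmetic meaning.

**Proposition 4.7.** *Let $\rho\neq1$ and $a=0$. Then $\delta(p_\rho\hat{\mathcal A})\subset C(\Omega,\mathcal S(J))$ if and only if $L(\rho,s)$ is entire.*

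**Proof.** As in the proof of Theorem 4.3, the inclusion says that $\mathcal L\,\mathcal S(J)\subset\mathcal S(J)$. Applied to $e^{s^2}$, it gives $P_\rho=0$. Conversely, if $P_\rho=0$, it follows from Lemma 4.5 with $A=L_-E$. By the functional equation, $P_\rho=0$ if and only if $L(\rho,s)$ is entire. ∎

### 4.4. The trace formula

Let $\rho\ne1$ and $a=-1$. The possible poles are recorded by a second module. Take the space of elements $\Delta\otimes f$ of $p_\rho\hat{\mathcal A}$, and divide by those for which $\mathcal L\hat f$ is holomorphic on $0<\Re s<b$. The quotient is
$$
H^0_\rho\cong\mathcal S(J)/I(P_\rho).
$$
It vanishes if and only if Artin's conjecture holds for $\rho$.

**Theorem 4.8.** *For $\hat h\in\mathcal S(J)$, the operator $\vartheta(h)=\int h(\lambda)\vartheta(\lambda)\,d^*\lambda$ is nuclear on $H^1_\rho$ and on $H^0_\rho$. With multiplicities counted,*
$$
\mathrm{Tr}\big(\vartheta(h)\,|\,H^1_\rho\big)=\sum_{z\in Z_\rho}\hat h(z),\qquad \mathrm{Tr}\big(\vartheta(h)\,|\,H^0_\rho\big)=\sum_{z\in P_\rho}\hat h(z).
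$$

For $h\in C_c^\infty(\mathbb R_+^*)$, the difference of the two traces is thus the spectral side of Weil's explicit formula for $\rho$ [We]. It equals his sum of local terms over the places of $K$.

**Proof.** Let $(Z,A)$ be $(Z_\rho,L_+)$ or $(P_\rho,L_-)$, so that $A$ vanishes on $Z$. The operator is multiplication by $\hat h$ on $\mathcal Q=\mathcal S(J)/I(Z)$.

Fix $1<c<b$, and let $\mathcal C$ be the positively oriented boundary of the strip $-\frac12<\Re s<c$. For $w\in\mathcal C$ put
$$
K_w(s)=e^{(s-w)^2}\,\frac{A(w)-A(s)}{A(w)\,(w-s)} .
$$
By (a), $K_w\in\mathcal S(J)$, and each seminorm of $K_w$ grows at most polynomially in $w$. Hence
$$
\Xi F=\frac1{2\pi i}\int_{\mathcal C}\hat h(w)F(w)\,K_w\,dw
$$
maps the neighborhood $\{\sup_{\mathcal C}|F|\le1\}$ of zero into a bounded subset of $\mathcal S(J)$.

Inside $\mathcal C$, Cauchy's formula shows that $\Xi F-\hat hF$ is $A$ times a holomorphic function. So $\Xi$ induces $\vartheta(h)$ on $\mathcal Q$, and $\vartheta(h)$ maps a neighborhood of zero in $\mathcal Q$ into a bounded set. On a nuclear Fréchet space such an operator is nuclear of order $0$, and its trace is the sum of its eigenvalues with their algebraic multiplicities ([Gr, Ch. II]; see also [Me, §2.1]).

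Let $m_z$ be the multiplicity of $z$ in $Z$. Taking jets embeds $\mathcal Q$ in $\prod_z\mathbb C[s]/(s-z)^{m_z}$. The image contains the direct sum, as one sees from the polynomial multiples of $e^{s^2}A(s)(s-z)^{-\mathrm{ord}_zA}$. For $\xi\ne0$, only finitely many $z\in Z$ satisfy $\hat h(z)=\xi$. The generalized eigenspace of $\xi$ therefore has dimension $\sum_{\hat h(z)=\xi}m_z$. ∎

## 5. $L$-functions of algebraic varieties

Let $\mathcal V$ be a smooth projective variety over $K$, with $m$-th Betti number $n>0$. Write the finite part of its $L$-function as
$$
L(H^m(\mathcal V),s)=\prod_{\mathfrak p}P_{\mathfrak p}(N\mathfrak p^{-s})^{-1}.
$$
At primes of good reduction, $P_{\mathfrak p}\in1+t\mathbb Z[t]$, and its inverse roots have absolute value $N\mathfrak p^{m/2}$ [Del]. Among the finitely many other primes, we omit those at which $P_{\mathfrak p}$ is not known to lie in $1+t\mathbb Z[t]$. For an elliptic curve nothing is omitted.

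**Theorem 5.1.** *There are a uniform algebraic endomotive over $K$ and a quadratic character $\chi$ of $G_K$ with the following property, for $a=0$ and $b$ large. Either the spectrum of $H^1_\chi$ is the whole strip $J$, or $L(H^m(\mathcal V),s)$ extends meromorphically to $J$ and the spectrum is its set of zeros, with multiplicities. The second case holds if the $L$-function extends to a meromorphic function of finite order on $\mathbb C$.*

**Proof.** By Proposition 2.3 and Theorem 4.3, it suffices to find a Frobenius datum on $G_K$ with $\mathcal L(\chi,s)=L(H^m(\mathcal V),s)$. Fix a nontrivial quadratic character $\chi$, and fix $\gamma\in G_K$ with $\chi(\gamma)=-1$. Choose $w\ge0$ such that all inverse roots $\alpha_j$ of every $P_{\mathfrak p}$ satisfy $|\alpha_j|\le N\mathfrak p^w$.

For each $\mathfrak p$, with $q=N\mathfrak p$, use the standard product expansion
$$
P_{\mathfrak p}(t)^{-1}=\prod_{k\ge1}(1-t^k)^{-b_k},\qquad b_k\in\mathbb Z .
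$$
We have $\sum_{e\mid k}e\,b_e=\sum_j\alpha_j^k$. Möbius inversion gives $|b_k|\le nq^{wk}$.

If $b_k>0$, put $b_k$ copies of the pair $(q^k,1)$ in the datum. If $b_k<0$, put in $|b_k|$ copies of $(q^{2^lk},\gamma)$ for every $l\ge0$. Since $1-x=\prod_{l\ge0}(1+x^{2^l})^{-1}$, these pairs contribute exactly $P_{\mathfrak p}(q^{-s})^{-1}$. Finally, for $\beta>w+1$,
$$
\sum_iq_i^{-\beta}\le2n\sum_{\mathfrak p}\sum_{k\ge1}N\mathfrak p^{(w-\beta)k}<\infty .\qquad∎
$$

**Example 5.2.** For an elliptic curve over $\mathbb Q$, the second case holds by modularity [BCDT]. The multiplicity of $z=1$ is then the analytic rank.

**Remark 5.3.** In Theorem 5.1 the Euler factors are part of the input, and the Galois group plays only an auxiliary role. If one allows $X$ not to be totally disconnected, a single system handles a whole family of $L$-functions, as in Section 4. For example, take an elliptic curve over $\mathbb Q$ without complex multiplication. Let $G=SU(2)$, and let the $\phi_i$ represent the normalized Frobenius classes at the good primes. By Theorem 4.3 and [NT], the tensor powers of this one system realize the zeros in $0<\Re s<b$ of all the partial symmetric power $L$-functions.

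## 6. The question of the first tensor power

The space $X$ depends on the order of the primes and on the Frobenius lifts. Theorems 3.2, 4.4 and 4.8 hold for every choice, but we have no canonical one. The construction also takes $G_K$ as given, so Theorem 3.2 does not provide explicit generators of $\bar K$. The meromorphic continuation comes from Brauer's theorem and not from a Poisson formula on $X$. By Proposition 4.7, a direct proof of the decay estimate would prove Artin's conjecture.

The exponent $d$ cannot be lowered if $L(\rho,s)$ is to be one of the series (4.1). Suppose that $L(\rho,s)=Tu(g,s)$ for some $u\in C^\infty(X^m)$ and some $g$. Take a product of $k$ distinct rational primes that split completely in the field cut out by $\rho$. At this integer, the coefficient of $L(\rho,s)$ is $(d\,[K:\mathbb Q])^k$, and that of $Tu$ is at most $\|u\|_\infty(m\,[K:\mathbb Q])^k$. Letting $k\to\infty$ gives $m\ge d$.

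This argument does not exclude a realization through matrices. On the $\rho$-isotypic part of $X$ itself, $T$ acts through the ordered products (4.3), of which we control only the determinant. We leave the following open.

**Problem 6.1.** Can the order and the lifts be chosen so that $M_0(s)$ extends meromorphically to $\Re s>0$ for every $\rho$, and so that the $\rho$-isotypic parts of $H^1(X)$ already realize the zeros of the Artin $L$-functions?
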